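\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}

\begin{document}
\title[Fundamental solutions in the subcritical range]{Fundamental solutions of nonlinear equations with natural growth terms: the full subcritical range and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the global upper bound of Jaye and Verbitsky for the fundamental solution of $-\Delta_pu-\sigma u^{p-1}$ whenever the best constant $\|\sigma\|_p$ in the inequality $\int|h|^pd\sigma\le\|\sigma\|_p\int|\nabla h|^pdx$ is less than $1$. The bound can fail when $\|\sigma\|_p=1$, even if a fundamental solution exists. We also find the optimal growth of all three constants in the bound as $\|\sigma\|_p\to1$, apart from a logarithm for two pairs $(n,p)$. This last result appears to be new even for $p=2$. The full range is obtained for the $k$-Hessian operator as well.
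\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Let $1<p<n$, and let $\sigma$ be a nonnegative locally finite Borel measure on $\R^n$. This paper is concerned with the operator
$$\mathcal L(u)=-\Delta_pu-\sigma|u|^{p-2}u .$$
A \emph{fundamental solution} of $\mathcal L$ with pole $x_0$ is a positive $p$-superharmonic function $u$ with $\inf u=0$ and Riesz measure $\delta_{x_0}+u^{p-1}\sigma$. Its size is governed by the local Wolff and Riesz potentials
$$\W^R\sigma(x)=\int_0^R\Bigl(\frac{\sigma(B(x,r))}{r^{n-p}}\Bigr)^{\frac1{p-1}}\frac{dr}r,\qquad \I^R\sigma(x)=\int_0^R\frac{\sigma(B(x,r))}{r^{n-p}}\frac{dr}r .$$
Jaye and Verbitsky \cite[Theorem 2.2]{JV10} showed that every fundamental solution satisfies
\begin{equation}\label{lower}
u(x)\ge c|x-x_0|^{\frac{p-n}{p-1}}\exp\bigl(c\W^{|x-x_0|}\sigma(x)+c\I^{|x-x_0|}\sigma(x_0)\bigr).
\end{equation}
In particular, $\I^1\sigma(x_0)<\infty$ is necessary for existence. Their main result \cite[Theorem 2.5]{JV10} produces a fundamental solution with
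\begin{equation}\label{upper}
u(x)\le c_0|x-x_0|^{\frac{p-n}{p-1}}\exp\bigl(c_1\W^{|x-x_0|}\sigma(x)+c_2\I^{|x-x_0|}\sigma(x_0)\bigr),
\end{equation}
provided that $C(\sigma)=\sup_E\sigma(E)/\mathrm{cap}_p(E)$ lies below an unspecified small constant.

The intrinsic measure of the size of $\sigma$ is the least constant $\|\sigma\|_p$ in
\begin{equation}\label{form}
\int|h|^p\,d\sigma\le\|\sigma\|_p\int|\nabla h|^p\,dx,\qquad h\in C_0^\infty(\R^n).
\end{equation}
One has $C(\sigma)\le\|\sigma\|_p\le p^p(p-1)^{1-p}C(\sigma)$, see \cite{Maz85}. A positive solution of $-\Delta_pu\ge\sigma u^{p-1}$ in an open set forces (\ref{form}) to hold there with constant $1$ \cite[Theorem 4.1 and Lemma 4.3]{JV10}. Thus there is no fundamental solution when $\|\sigma\|_p>1$.

For $p=2$, Frazier, Nazarov and Verbitsky \cite{FNV14} proved the upper bound whenever $\|\sigma\|_2<1$, by estimating the terms of a Neumann series. They point out that the nonlinear theory does not give the sharp condition on $\sigma$. The extension of \cite{JV10} to general measure data in \cite{JV12} also requires $C(\sigma)$ to be small. Without smallness, minimal Green functions of subcritical operators have been constructed for locally bounded and Morrey potentials \cite{PT07,PP16}, and positive solutions of $\mathcal L(u)=0$ for form bounded distributions \cite{JMV13}. These works do not give (\ref{upper}).

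\subsection{} We prove the following: \emph{the bound (\ref{upper}) holds for all $1<p<n$ whenever $\|\sigma\|_p<1$, and it may fail when $\|\sigma\|_p=1$.} We then determine how $c_0,c_1,c_2$ must grow as $\tau=1-\|\sigma\|_p$ tends to $0$. The answer changes with the dimension. For instance, \emph{when $p=2$ the optimal orders are $c_0\asymp\tau^{-1}$ and}
$$c_1\asymp c_2\asymp\tau^{-1}\ \ (n=3,4),\qquad \tau^{-1}\log(1/\tau)\ \ (n=5),\qquad\tau^{-(n-3)/2}\ \ (n\ge6).$$
The change is caused by potentials concentrated near a line, which carry the solution over long distances.

The Wolff potential estimates lose a constant each time they are used, so iterating them, as in \cite{JV10}, requires smallness. We use them only to control error terms in a Caccioppoli inequality whose main term retains the constant $\|\sigma\|_p$. Caccioppoli inequalities under (\ref{form}) also underlie \cite{JMV13}. Here the error is made optimal by adapting the cutoff function to the Riesz measure of the solution. The resulting energy estimates lead to (\ref{upper}) through two Gronwall arguments, one at $x$ and one at $x_0$.

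\subsection{} Section \ref{main} states the results, including those for the $k$-Hessian operator. Section \ref{prelim} collects the tools and constructs approximate solutions. The energy estimates are proved in Section \ref{energy} and turned into pointwise bounds in Section \ref{pointwise}. Section \ref{existence} completes the existence proofs, and Section \ref{sharp} contains the examples that show optimality.

\section{Main results}\label{main}

\subsection{} For $0<\tau<1$ put
\begin{equation}\label{Theta}
\kappa=\min(p,2),\quad\gamma=\frac{n-p-1}{p-1},\quad
\Theta=\begin{cases}\tau^{-1}&\text{if }\gamma<\kappa,\\ \tau^{-1}\log(e/\tau)&\text{if }\gamma=\kappa,\\ \tau^{-\gamma/\kappa}&\text{if }\gamma>\kappa.\end{cases}
\end{equation}
The borderline $\gamma=\kappa$ is $n=p^2+1$ for $p\le2$, and $n=3p-1$ for $p\ge2$.

\begin{thm}\label{thmp}
Let $1<p<n$, $\|\sigma\|_p\le1-\tau$ and $\I^1\sigma(x_0)<\infty$. Then $\mathcal L$ has a fundamental solution $u\in W^{1,p}_{\rm loc}(\R^n\setminus\{x_0\})$ with pole $x_0$ such that, for all $x\ne x_0$,
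$$u(x)\le C\tau^{-\frac1{p-1}}|x-x_0|^{\frac{p-n}{p-1}}\exp\Bigl(C\Theta\,\W^{|x-x_0|}\sigma(x)+C\Theta^{p-1}\,\I^{|x-x_0|}\sigma(x_0)\Bigr),$$
where $C=C(n,p)$.
\end{thm}

Consequently the minimal fundamental solution of \cite[Proposition 3.7]{JV10} obeys both (\ref{lower}) and (\ref{upper}) whenever $\|\sigma\|_p<1$. The Sobolev regularity extends \cite[Theorem 2.8]{JV10} to the same range.

\begin{thm}\label{thmsharp}
Let $1<p<n$.

a) There is a measure with $\|\sigma\|_p=1$ for which $\mathcal L$ has a fundamental solution with pole $0$, but no such solution satisfies (\ref{upper}) with any constants.

b) Let $\tau$ be sufficiently small, depending on $n$ and $p$. Suppose that $c_0,c_1,c_2\ge0$ are such that some fundamental solution satisfies (\ref{upper}) whenever $\|\sigma\|_p\le1-\tau$ and $\I^1\sigma(x_0)<\infty$. If $(n,p)\ne(3,\sqrt2),(4,\sqrt3)$, then
$$c_0\ge c\tau^{-\frac1{p-1}},\qquad c_1\ge c\Theta,\qquad c_2\ge c\Theta^{p-1},\qquad c=c(n,p)>0.$$
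For the two excluded pairs the same holds with $\tau^{-1}$ in place of $\Theta$.
\end{thm}

We do not know whether the logarithm in $\Theta$ is needed for these two pairs.

Theorem \ref{thmp} also closes the gap between the necessary and the sufficient conditions of \cite[Corollary 7.2]{JV10}. The linear case is in \cite{FNV14}.

\begin{cor}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item For every $x_0$ there is a fundamental solution comparable to $|x-x_0|^{\frac{p-n}{p-1}}$, with constants independent of $x_0$.
\item $\|\sigma\|_p<1$, and $\W^\infty\sigma$ and $\I^\infty\sigma$ are bounded on $\R^n$.
\end{enumerate}
\end{cor}

\subsection{} Let $1\le k<n/2$, and let $F_k(u)$ be the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. Put $\mathcal G(u)=F_k(-u)-\sigma|u|^{k-1}u$. A fundamental solution of $\mathcal G$ is a function $u>0$ with $\inf u=0$ such that $-u$ is $k$-convex and has Hessian measure $\delta_{x_0}+u^k\sigma$. In this setting $\W^R$ and $\I^R$ are defined with $n-2k$ and $k$ in place of $n-p$ and $p-1$.

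Let $\|\sigma\|_{F_k}$ be the least constant in the Hessian trace inequality (compare \cite{Ver15})
\begin{equation}\label{Hform}
\int_\Omega h^{k+1}\,d\sigma\le\|\sigma\|_{F_k}\int_\Omega h\,F_k(-h)\,dx .
\end{equation}
Here $\Omega$ ranges over smooth bounded open sets, and $h\in C^\infty(\overline\Omega)$ over functions vanishing on $\partial\Omega$ with $-h$ $k$-convex. We assume that $\sigma\le C\,\mathrm{cap}_k$ on compact sets for \emph{some} constant $C$. This is necessary for existence \cite[Theorem 2.11]{JV10}, and the value of this constant plays no role.

\begin{thm}\label{thmk}
a) If $\mathcal G$ has a fundamental solution, then $\|\sigma\|_{F_k}\le1$.

b) Let $\|\sigma\|_{F_k}\le1-\tau$ and $\I^1\sigma(x_0)<\infty$, and put $\Theta=\tau^{-(k+1)(n-k)/k}$. Then $\mathcal G$ has a fundamental solution with pole $x_0$ such that, with $C=C(n,k)$,
$$u(x)\le C\Theta^{1/k}|x-x_0|^{2-\frac nk}\exp\Bigl(C\Theta\,\W^{|x-x_0|}\sigma(x)+C\Theta^k\,\I^{|x-x_0|}\sigma(x_0)\Bigr).$$
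\end{thm}

This replaces the smallness assumption in \cite[Theorem 2.12]{JV10} by the exact threshold. We do not claim that this power of $\tau$ is optimal.

\section{Preliminaries}\label{prelim}

\subsection{Notation} We treat the two operators together by setting
$$(d,q)=(n-p,\,p-1)\quad\text{or}\quad(d,q)=(n-2k,\,k),\qquad s=q+1 .$$
We call $u$ \emph{superharmonic} if it is $p$-superharmonic, respectively if $-u$ is $k$-convex, and we write $\mu[u]$ for the associated measure. Constants $C,c$ depend only on $n$ and $p$ (or $k$), unless stated otherwise. The pole is $x_0=0$ until Section \ref{sharp}. Write $\W=\W^\infty$. For a given measure $\mu$, let
$$m(x,r)=\int_r^\infty\Bigl(\frac{\mu(B(x,t))}{t^d}\Bigr)^{1/q}\frac{dt}t,\qquad m(r)=m(0,r),\qquad F(r)=\mu(B(0,r)).$$
Directly from the definition, for $|x-y|\le10r$ and $0<\rho\le r$,
\begin{equation}\label{tail}
\mu(B(x,r))\le Cr^dm(x,r)^q,\qquad m(y,\rho)\le C(r/\rho)^{d/q}m(x,r).
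\end{equation}

\subsection{} Call a measure $\nu$ \emph{regular} if it has compact support and $\sup_x\W^r\nu(x)\to0$ as $r\to0$. Then $\W\nu$ is continuous. We use the following known results.

\smallskip
(P1) \cite{KM94,Lab02,PV08} If $u\ge0$ is superharmonic in $\R^n$, then
$$K^{-1}\W\mu[u]\le u-\inf u\le K\,\W\mu[u],$$
where $K$ depends only on $n$ and $p$ (or $k$).

(P2) \cite{KM92,TW99,TW02} A sequence of nonnegative superharmonic functions dominated by an a.e.\ finite function has a subsequence converging a.e.\ to a superharmonic function, and the associated measures converge weakly. An inequality between superharmonic functions that holds a.e.\ holds everywhere.

(P3) \cite{KM94,Lab02} A superharmonic function is continuous in any open set in which its measure agrees with a regular measure.

(P4) \cite{HKM06,TW97,PV09} For regular $\nu$ there is a continuous superharmonic function $P\nu$ with measure $\nu$ which tends to $0$ at infinity. If $w\ge0$ is continuous and superharmonic with $\mu[w]\ge\nu$, then $w\ge P\nu$.

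\begin{lem}\label{exhaust}
If $\W^1\nu<\infty$ $\nu$-a.e., there are increasing compact sets $\mathcal K_j\subset\R^n\setminus\{0\}$, whose union has full $\nu$-measure, such that each $\chi_{\mathcal K_j}\nu$ is regular.
\end{lem}

\begin{proof}
The measure $\nu$ has no atoms. By Egorov's theorem we may choose the $\mathcal K_j$ so that $\W^r\nu\to0$ uniformly on each of them. If $y\in\mathcal K_j$ is nearest to $x$, then $B(x,t)\cap\mathcal K_j\subset B(y,2t)$ for all $t$. Hence $\W^r(\chi_{\mathcal K_j}\nu)(x)\le C\W^{2r}\nu(y)$.
\end{proof}

We also need the following absorption lemma, which is due to Simon \cite{Sim97}.

\begin{lem}\label{absorb}
For $N>0$ there is $\epsilon=\epsilon(n,N)>0$ with the following property. Let $S$ be a finite measure on $B(z,2r)$ such that
$$S(B(y,\rho))\le\epsilon S(B(y,4\rho))+X(r/\rho)^N\quad\text{whenever }B(y,4\rho)\subset B(z,2r).$$
Then $S(B(z,r))\le C(n,N)X$.
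\end{lem}

\begin{proof}
Let $Q<\infty$ be the supremum of $(\rho/r)^NS(B(y,\rho))$ over balls with $B(y,2\rho)\subset B(z,2r)$. Cover such a ball by $C(n)$ balls of radius $\rho/8$ centered in it, and apply the hypothesis to each. This gives $Q\le C\epsilon Q+CX$.
\end{proof}

\subsection{Approximate solutions}\label{approx}
Under the capacity condition, $\int_B\W(\chi_B\sigma)\,d\sigma\le C_\sigma\,\sigma(B)$ for all balls $B$ \cite[Lemma 4.4]{JV10}. So Lemma \ref{exhaust} applies to $\sigma$. Let $\omega_\rho$ be normalized Lebesgue measure on $B(0,\rho)$. Define inductively
$$\nu_0=0,\qquad u_j=\lim_{\rho\to0}P(\omega_\rho+\nu_j),\qquad\nu_{j+1}=u_j^q\chi_{\mathcal K_{j+1}}\sigma .$$
The limit is taken a.e.\ along a sequence provided by (P2), which we choose to be a subsequence of the one used for $u_{j-1}$. This is possible since $P(\omega_\rho+\nu_j)\le C|x|^{-d/q}+C\W\nu_j$. Thus $\mu[u_j]=\delta_0+\nu_j$, and $u_j\to0$ at infinity. By (P3), $u_j$ is continuous off the origin, so $\nu_{j+1}$ is regular. By (P4) and induction, $\nu_j$ and $u_j$ increase with $j$.

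Put $\sigma_j=u_j^{-q}\nu_j\le\sigma$. We shall estimate $u_j$ uniformly in $j$, so we drop the index and write $u,\sigma$ for $u_j,\sigma_j$. We call $u$ an \emph{approximate solution}. It satisfies
$$\mu:=\mu[u]=\delta_0+u^q\sigma,$$
where $\sigma$ is now finite and compactly supported in $\R^n\setminus\{0\}$. Set
$$E(r)=\int_{|x|\ge r}u\,d\mu=\int_{|x|\ge r}u^s\,d\sigma,\qquad a(r)=\Theta^q\,\frac{\sigma(B(0,r))}{r^d}.$$
The function $E$ is bounded. Our aim is to prove the following three estimates, for some $H\ge1$ and a structural constant $\epsilon_0>0$:
\begin{align}
\mu(B(z,r))&\le C\Theta^qm(z,r)^q\sigma(B(z,2r))&&\text{if }|z|>2r,\tag{A}\\
E(r)&\le C\Theta\,m(r)F(2r)&&\text{for all }r>0,\tag{B}\\
E(3r)&\le CH\,m(r)F(4r)+\tfrac12\,3^{-d/q}E(r)&&\text{if }a(4r)\le\epsilon_0.\tag{C}
\end{align}

\section{Energy estimates}\label{energy}

\subsection{} We begin with the $p$-Laplacian. Let $u$ be an approximate solution, and let $\Theta$ be given by (\ref{Theta}). Then $u\in W^{1,p}_{\rm loc}(\R^n\setminus\{0\})$. By mollification, continuous compactly supported $W^{1,p}$ functions may be used in (\ref{form}). They may also be used as test functions for the equation if they are constant near $0$.

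For $\xi,\eta\in\R^n$ let $\mathcal R(\xi,\eta)=|\xi+\eta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\eta$. This is positive for $\eta\ne0$, and
\begin{equation}\label{Rbd}
\mathcal R(\xi,\eta)\le C|\eta|^\kappa(|\xi|+|\eta|)^{p-\kappa},\qquad\mathcal R(\xi,\eta)\ge c|\xi|^{p-2}|\eta|^2\ \text{ if }p\ge2 .
\end{equation}
For $f,v\ge0$, Picone's identity reads
\begin{equation}\label{picone}
|\nabla(fv)|^p=|\nabla v|^{p-2}\nabla v\cdot\nabla(f^pv)+\mathcal R(f\nabla v,v\nabla f).
\end{equation}
The next lemma is the main step.

\begin{lem}\label{cutoff}
Let $A=\{r<|x-z|<4r\}$, with $0\notin\overline A$. There are a level $0<\ell\le Cm(z,r)$ and a Lipschitz function $0\le\phi\le1$, equal to $1$ on $B(z,2r)$ and to $0$ outside $B(z,3r)$, with the following property. If $v=(u-\ell)_+$, if $\psi=\phi$ or $\psi=1-\phi$, and if $0<\epsilon\le1$, then
\begin{equation}\label{err}
\int\mathcal R(\psi\nabla v,v\nabla\psi)\,dx\le\epsilon\tau\int_Au\,d\mu+C_\epsilon\,\tau\Theta\,r^{-d/q}\mu(A)^{p/q}.
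\end{equation}
\end{lem}

\begin{proof}
By scaling, assume $r=1$. Put $\nu=\chi_A\mu$, $M=\mu(A)$ and $\mathcal E=\int_Au\,d\mu$. Let
$$A'=\{\tfrac32<|x-z|<\tfrac72\},\qquad A''=\{2<|x-z|<3\}.$$
By (P1) and (\ref{tail}), we may choose $\ell=Cm(z,1)$ so that $v\le K\W^1\nu$ on $A'$. In particular we may assume $M>0$.

\emph{Step 1: potential estimates.} For $t,\lambda>0$,
\begin{equation}\label{pot}
|\{\W^t\nu>\lambda\}|\le Ct^pM\lambda^{-q},\qquad\int(\W^t\nu)^p\,dx\le Ct^p\mathcal E .
\end{equation}
The first bound follows, as in Hedberg \cite{Hed72}, from $(\W^t\nu)^q\le Ct^p\mathcal M\nu$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. For the second, Fubini's theorem and (P1) give
$$\int\nu(B(x,\rho))^{p/q}dx\le C\rho^n\int\nu(B(y,2\rho))^{1/q}d\nu(y)\le C\rho^{n+d/q}\mathcal E .$$
By Minkowski's inequality, $\|\W^t\nu\|_{L^p}\le C\mathcal E^{1/p}\int_0^td\rho$, as required.

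Since $\W\nu\le\W^t\nu+C(M/t^d)^{1/q}$, the first bound also gives $|\{\W\nu>\lambda\}|\le C(M\lambda^{-q})^{n/d}$. Fix $\beta>0$ with $1+\beta<\min(n/d,p/q)$. It follows that
$$\int_{A'}v^{q(1+\beta)}dx\le CM^{1+\beta}.$$

\emph{Step 2: gradient estimates.} Let $\zeta\in C_0^\infty(A')$ be a cutoff function equal to $1$ on $A''$, and let $\Phi$ be increasing with $\Phi(0)=0$. Testing with $\zeta^p\Phi(v)$ and using Young's inequality, we get
$$\int_{A''}\Phi'(v)|\nabla v|^pdx\le C\int\Phi(v)\,d\nu+C\int_{A'}\Phi(v)^p\Phi'(v)^{-q}dx .$$
First take $\Phi(v)=v$. Then take $\Phi(v)=\lambda(1-(1+v/\lambda)^{-\beta})$, for which $\Phi\le\lambda$ and $\Phi^p(\Phi')^{-q}\le C\lambda^p(v/\lambda)^{q(1+\beta)}$. By Step 1,
\begin{equation}\label{grad}
\int_{A''}|\nabla v|^pdx\le C\mathcal E,\qquad\int_{A''\cap\{v\le\lambda\}}|\nabla v|^pdx\le C\lambda M\quad\text{if }\lambda^q\ge M .
\end{equation}

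\emph{Step 3: the cutoff function.} Let $\bar\nu$ be the image of $\nu$ under $x\mapsto|x-z|$. By the one-dimensional maximal theorem, the set $Z^*$ of $\rho\in(2,3)$ such that
$$\bar\nu((\rho-t,\rho+t))\le CMt\quad\text{for all }t>0$$
has length at least $1/2$, if $C$ is large. Define
$$\phi(x)=\frac{|Z^*\cap(|x-z|,\infty)|}{|Z^*|},\qquad Z=\{x:|x-z|\in Z^*\}.$$
Then $|\nabla\phi|\le2\chi_Z$ a.e., and $\nu(B(x,t))\le CMt$ for $x\in Z$.

Put $\bar\gamma=\max(\gamma,1)$, and recall that $\gamma=(d-1)/q$. On $Z$ we obtain
$$\W^1\nu\le\W^t\nu+CM^{1/q}t^{-\bar\gamma},\qquad0<t\le1 .$$
Hence, if $\lambda_j=C_1M^{1/q}2^{j\bar\gamma}$ with $C_1\ge1$ large enough,
\begin{equation}\label{layer}
v\le2K\W^{2^{-j}}\nu\quad\text{on }Z\cap\{v>\lambda_j\},\qquad j\ge0 .
\end{equation}

\emph{Step 4: summation over levels.} By (\ref{Rbd}), the integrand in (\ref{err}) is at most $C\chi_Zv^\kappa(|\nabla v|+v)^{p-\kappa}$. Let $Z_0=Z\cap\{v\le\lambda_0\}$, and let $Z_j=Z\cap\{\lambda_{j-1}<v\le\lambda_j\}$ for $j\ge1$. Then
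$$\int_{Z_j}v^pdx\le C2^{-jp}\lambda_jM,\qquad\int_{Z_j}|\nabla v|^pdx\le C\lambda_jM .$$
The first bound is trivial for $j=0$, and follows from (\ref{layer}) and (\ref{pot}) for $j\ge1$. The second is (\ref{grad}). By H\"older's inequality, $Z_j$ contributes at most
$$C2^{-j\kappa}\lambda_jM=CM^{p/q}2^{j(\bar\gamma-\kappa)}.$$
On $Z\cap\{v>\lambda_J\}$ the same three displays bound the integrals of $v^p$ and $|\nabla v|^p$ by $C2^{-Jp}\mathcal E$ and $C\mathcal E$. So this set contributes at most $C2^{-J\kappa}\mathcal E$.

Let $J$ be the least positive integer with $C2^{-J\kappa}\le\epsilon\tau$. Then $2^J\le C_\epsilon\tau^{-1/\kappa}$. Since $\kappa>1$, we get $\sum_{j=0}^J2^{j(\bar\gamma-\kappa)}\le C_\epsilon\tau\Theta$ in each of the three cases of (\ref{Theta}). This proves (\ref{err}).
\end{proof}

\begin{prop}\label{ABCp}
If $\|\sigma\|_p\le1-\tau$, then (A), (B) and (C) hold with $H=\tau^{-1}$.
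\end{prop}

\begin{proof}
We use the notation of Lemma \ref{cutoff}, and denote the left side of (\ref{err}) by $\mathrm{Err}$. Note that $v^p\ge u^p-p\ell u^q$ and $\tau\Theta\ge1$. Also $r^{-d/q}\mu(A)^{1/q}\le Cm(z,r)$ by (\ref{tail}).

Suppose first that $|z|>4r$, and let $X=\int\phi^pu^pd\sigma$. Apply (\ref{form}) to $\phi v$, and use (\ref{picone}) and the equation:
$$X-p\ell\,\mu(B(z,3r))\le\int(\phi v)^pd\sigma\le(1-\tau)\Bigl(\int\phi^pv\,d\mu+\mathrm{Err}\Bigr)\le(1-\tau)X+\mathrm{Err}.$$
Therefore
$$\int_{B(z,2r)}u\,d\mu\le\epsilon\int_{B(z,4r)}u\,d\mu+C_\epsilon\Theta\,m(z,r)\mu(B(z,4r)).$$
Lemma \ref{absorb}, with $dS=u\,d\mu$ and $N=d/q$, and (\ref{tail}) now give
\begin{equation}\label{int}
\int_{B(z,r)}u\,d\mu\le C\Theta\,m(z,r)\mu(B(z,2r)),\qquad|z|>2r .
\end{equation}
For such balls, H\"older's and Young's inequalities yield
\begin{align*}
\mu(B(z,r))&\le\sigma(B(z,r))^{1/p}\Bigl(\int_{B(z,r)}u\,d\mu\Bigr)^{q/p}\\
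&\le\epsilon\mu(B(z,2r))+C_\epsilon\Theta^qm(z,r)^q\sigma(B(z,r)).
\end{align*}
A second use of Lemma \ref{absorb}, with $S=\mu$ and $N=d$, proves (A).

Next take $z=0$, $\psi=1-\phi$ and $X=\int\psi^pu^pd\sigma$. Consider $h=\min(u,\ell)+\psi v$, which equals $u$ outside $B(0,3r)$. The gradients of its two terms live on disjoint sets. Testing with $(\min(u,\ell)-\eta)_+$ and letting $\eta\to0$ gives $\int|\nabla\min(u,\ell)|^pdx=\int\min(u,\ell)\,d\mu$. Hence
$$\int|\nabla h|^pdx=\int\bigl(\min(u,\ell)+\psi^pv\bigr)d\mu+\mathrm{Err}\le\ell F(3r)+X+\mathrm{Err}.$$
On the other hand $\int h^pd\sigma\ge X-p\ell F(3r)$. Applying (\ref{form}) to $(h-\eta)_+$ and letting $\eta\to0$, we find $\tau X\le(p+1)\ell F(3r)+\mathrm{Err}$. Thus
\begin{equation}\label{ext}
E(3r)\le C\tau^{-1}m(r)F(3r)+\epsilon\int_Au\,d\mu+C_\epsilon\Theta\,r^{-d/q}\mu(A)^{p/q}.
\end{equation}
Take $\epsilon=1$, cover $A$ by boundedly many balls of radius $r/4$, and use (\ref{int}). This gives $E(3r)\le C\Theta m(r)F(5r)$, which implies (B).

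Finally, $\mu(A)^{p/q}\le\sigma(A)^{1/q}E(r)$ by H\"older's inequality. So the last two terms of (\ref{ext}) are together at most $(\epsilon+C_\epsilon a(4r)^{1/q})E(r)$. Choosing first $\epsilon$ and then $\epsilon_0$ small proves (C).
\end{proof}

\subsection{} For the Hessian operator, subadditivity takes the place of cutoff functions.

\begin{prop}\label{ABCk}
If $\|\sigma\|_{F_k}\le1-\tau$, then $\sigma(B(x,r))\le Cr^d$ for all balls, and (A), (B) and (C) hold with $H=\Theta=\tau^{-s(n-k)/k}$.
\end{prop}

\begin{proof}
Let $\nu$ be regular, let $h=P\nu$, and let $h_\epsilon$ be a mollification of $h$. Apply (\ref{Hform}) to $h_\epsilon-\eta$ on $\{h_\epsilon>\eta\}$, which is smooth for a.e.\ $\eta>0$. Letting $\epsilon\to0$ and then $\eta\to0$ gives
\begin{equation}\label{Hcont}
\int h^s\,d\sigma\le(1-\tau)\int h\,d\nu .
\end{equation}
Taking for $\nu$ a translate of $\omega_r$ and using (P1), we get $\sigma(B(x,r))\le Cr^d$.

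For a Borel set $V$ write $N(V)=\|\chi_Vu\|_{L^s(\sigma)}$. By (\ref{Hcont}) and H\"older's inequality,
$$\|P(\chi_Vu^k\sigma)\|_{L^s(\sigma)}\le\theta N(V),\qquad\theta=(1-\tau)^{1/k}.$$
The function $F_k$ is superadditive on the admissible cone, by G\aa rding's inequality (see \cite{Wan09}). By mollification the same is true of Hessian measures, so (P4) gives $P(\nu+\nu')\le P\nu+P\nu'$ for regular $\nu,\nu'$. Apply this to the functions whose limit defines $u$, and use (P1). For $0\notin V$ we obtain
\begin{equation}\label{split}
u\le P(\chi_Vu^k\sigma)+K\W(\chi_{\R^n\setminus V}\,\mu).
\end{equation}
This holds a.e., and hence everywhere off the origin by continuity.

Let $|z|>2r$ and $r\le t<t'\le2r$. With $V=B(z,t')$, (\ref{split}) and (\ref{tail}) give
$$N(B(z,t))\le\theta N(B(z,t'))+C\Bigl(\frac r{t'-t}\Bigr)^{d/k}m(z,r)\,\sigma(B(z,2r))^{1/s}.$$
We iterate as in Giaquinta and Giusti \cite{GG82}, along radii with consecutive gaps $(1-b)b^ir$, $i\ge0$, where $b^{d/k}=\sqrt\theta$. Both $1-b$ and $1-\sqrt\theta$ are at least $c\tau$. Therefore
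$$N(B(z,r))\le C\tau^{-1-d/k}m(z,r)\sigma(B(z,2r))^{1/s}.$$
Since $1+d/k=(n-k)/k$, H\"older's inequality gives (A).

Now let $V_t=\{|x|\ge t\}$ and $r/2\le t'<t\le r$. For $x\in V_t$,
$$\W(\chi_{B(0,t')}\mu)(x)\le CF(r)^{1/k}\Bigl(\frac r{t-t'}\Bigr)^{d/k}|x|^{-d/k}.$$
The growth bound on $\sigma$ gives $\int_{V_{r/2}}|x|^{-ds/k}d\sigma\le Cr^{-d/k}$. So (\ref{split}) with $V=V_{t'}$, followed by the same iteration, yields
$$E(r)=N(V_r)^s\le C\Theta F(r)^{s/k}r^{-d/k}\le C\Theta\,m(r)F(r).$$
This proves (B), and (C) follows because $E(3r)\le E(r)$.
\end{proof}

\section{From energy estimates to pointwise bounds}\label{pointwise}

\begin{prop}\label{gronwall}
Let $u$ be an approximate solution satisfying (A), (B) and (C), and suppose that $\sigma(B(0,t))\le Ct^d$ for all $t$. Then, with $R=|x|>0$,
$$u(x)\le CH^{1/q}R^{-d/q}\exp\bigl(C\Theta\W^R\sigma(x)+C\Theta^q\I^R\sigma(0)\bigr).$$
\end{prop}

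\begin{proof}
\emph{Step 1: scales around $x$.} For a.e.\ $r<R/4$, (A) gives
$$-r\,\partial_rm(x,r)=\Bigl(\frac{\mu(B(x,r))}{r^d}\Bigr)^{1/q}\le C\Theta\Bigl(\frac{\sigma(B(x,2r))}{r^d}\Bigr)^{1/q}m(x,r).$$
Integrating, and using (P1) and (\ref{tail}), we get $u(x)\le Cm(R)\exp(C\Theta\W^R\sigma(x))$. Put
$$L=\int_0^Ra(t)\frac{dt}t=\Theta^q\I^R\sigma(0),\qquad Y=1+R^dm(R)^q,\qquad r_0=\tfrac1{10}RY^{-1/d}.$$
Let $\Pi$ stand for any quantity of the form $Ce^{CL}$. It remains to prove that $Y\le H\Pi$.

\emph{Step 2: scales around the pole.} By H\"older's inequality,
\begin{equation}\label{flux}
F(t)\le F(r)+\sigma(B(0,t))^{1/s}E(r)^{q/s},\qquad t\ge r .
\end{equation}
Let $r\le r_0$, and define
$$S(r)=\int_r^Ra(t)\Bigl(\frac rt\Bigr)^{dq/2}\frac{dt}t .$$
Since $t^da(t)$ is nondecreasing, $a(t)\le C(t/r)^{dq/2}S(r)$ for $r\le t\le R/2$. Since $F\ge1$, the choice of $r_0$ gives
$$m(R/2)^q\le CYR^{-d}\le CF(r)r^{-d}.$$
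Insert (\ref{flux}) and (B) into the part of $m(r)$ where $t<R/2$. We obtain
\begin{align*}
m(r)&\le C\bigl(F(r)r^{-d}\bigr)^{1/q}+C\bigl(m(r)F(2r)\bigr)^{1/s}\int_r^{R/2}a(t)^{\frac1{qs}}\,t^{-d/s}\,\frac{dt}t\\
&\le C\bigl(F(r)r^{-d}\bigr)^{1/q}+C\bigl(m(r)F(2r)r^{-d}\bigr)^{1/s}S(r)^{\frac1{qs}}.
\end{align*}
Consequently
\begin{equation}\label{mF}
r^dm(r)^q\le CF(2r)\bigl(1+S(r)^{1/q}\bigr)\le CF(2r)e^{S(r)/q}.
\end{equation}
Cover $\{2r\le|y|<4r\}$ by boundedly many balls of radius $r/2$, and apply (A) and (\ref{mF}):
$$F(4r)-F(2r)\le Ca(5r)r^dm(r)^q\le CS(r)e^{S(r)/q}F(2r).$$
Thus $F(4r)\le e^{CS(r)}F(2r)$. Now $F(0+)=1$, $S(r)\le L$ and $\sum_{j\ge0}S(2^{-j}r_0)\le CL$. It follows that
\begin{equation}\label{small}
F(4r)\le\Pi,\qquad r^dm(r)^q\le\Pi\qquad\text{for }r\le r_0 .
\end{equation}

\emph{Step 3: passing from $r_0$ to $R$.} Let $e(r)=r^{d/q}E(r)$, and consider the radii $r=3^{-i}r_0$, $i\ge1$. If $a(4r)\le\epsilon_0$, then (C) and (\ref{small}) give
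$$e(3r)\le H\Pi+\tfrac12e(r).$$
Otherwise we use the trivial bound $e(3r)\le3^{d/q}e(r)$. In this second case $\int_{4r}^{12r}a(t)\,dt/t\ge c\epsilon_0$, so it occurs for at most $CL$ values of $i$. Since $e(0+)=0$, iteration gives $e(r_0)\le H\Pi$.

Finally use (\ref{flux}) with $r=r_0$ and $\sigma(B(0,t))\le Ct^d$ to estimate $m(R)$. As $R^{d/q}E(r_0)=CY^{1/q}e(r_0)$, we get
$$Y\le CF(r_0)+C\bigl(R^{d/q}E(r_0)\bigr)^{q/s}\le\Pi+(H\Pi)^{q/s}Y^{1/s}.$$
Since $Y$ is finite, $Y\le H\Pi$.
\end{proof}

\section{Proofs of Theorems \ref{thmp} and \ref{thmk}}\label{existence}

\begin{proof}[Proof of Theorem \ref{thmp} and Theorem \ref{thmk} b)]
Return to the sequence $u_j$ of Section \ref{approx} and to the original measure $\sigma$. For the $p$-Laplacian, the capacity condition and the bound $\sigma(B(x,r))\le Cr^d$ follow from (\ref{form}). Since $\sigma_j\le\sigma$, Propositions \ref{ABCp}, \ref{ABCk} and \ref{gronwall} show that every $u_j$ satisfies the asserted bound.

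The right side of that bound is finite a.e., because $\W^1\sigma$ is finite a.e.\ by the maximal theorem. Hence $u_j$ increases to a superharmonic function $u$ satisfying the same bound. By (P2) and monotone convergence, $\mu[u]=\delta_0+u^q\sigma$. By (P1),
$$u=\lim u_j\le K\W\mu[u]\le K^2(u-\inf u),$$
and so $\inf u=0$. Thus $u$ is a fundamental solution.

It remains to check the Sobolev regularity in the quasilinear case. Let $|z|>2r$. By (\ref{int}), (\ref{tail}) and (P1),
$$\int_{B(z,r)}u_j\,d\mu[u_j]\le C\Theta r^d\Bigl(\inf_{B(z,r)}u\Bigr)^p .$$
By (P1) and the second bound in (\ref{pot}), whose proof applies equally to a ball, $u_j$ is bounded in $L^p(B(z,r/2))$. Testing with $\zeta^pu_j$, for a cutoff function $\zeta$, bounds $\nabla u_j$ in $L^p(B(z,r/4))$. Hence $u\in W^{1,p}_{\rm loc}(\R^n\setminus\{0\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmk} a)]
Let $h$ be as in (\ref{Hform}). We first show that every positive continuous superharmonic function $w$ on $\R^n$ satisfies the Picone inequality
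\begin{equation}\label{Hpicone}
\int_\Omega h^{k+1}w^{-k}\,d\mu[w]\le\int_\Omega hF_k(-h)\,dx .
\end{equation}
By mollification we may assume that $w$ is smooth. Let $g=h/w$. Let $f_j$ be the polarized form of $F_k$ evaluated at $j$ copies of $-D^2w$ and $k-j$ copies of $-D^2h$.

For $0\le j<k$, freeze $j$ copies of $-D^2w$ and $k-1-j$ copies of $-D^2h$. The remaining slot defines a linear operator $-\mathrm{div}(\mathbf a\nabla\,\cdot\,)$, where $\mathbf a$ is symmetric and nonnegative (see \cite{Wan09}). This operator maps $h$ to $f_j$ and $w$ to $f_{j+1}$. Therefore
\begin{align*}
\int_\Omega g^jhf_j\,dx-\int_\Omega g^{j+1}hf_{j+1}\,dx&=-\int_\Omega g^{j+1}\mathrm{div}(w^2\mathbf a\nabla g)\,dx\\
&=(j+1)\int_\Omega g^jw^2\,\mathbf a\nabla g\cdot\nabla g\,dx\ge0 .
\end{align*}
Summing over $j$ gives (\ref{Hpicone}).

Now let $u$ be a fundamental solution with pole $0$, and assume $\sigma\ne0$. By (P1), Lemma \ref{exhaust} applies to $u^k\sigma$. Let $\mathcal K$ be one of the resulting compact sets, with $\sigma(\mathcal K)>0$. Take continuous compactly supported functions $0\le\zeta_i\le1$ decreasing to $\chi_{\mathcal K}$. The mollifications $u_\epsilon$ of $u$ satisfy $P(\zeta_i\mu[u_\epsilon])\le u_\epsilon\le u$, by (P4).

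Let $\epsilon\to0$ and $i\to\infty$ along a diagonal sequence. By (P2) we obtain a superharmonic function $0<w\le u$ with $\mu[w]=\chi_{\mathcal K}u^k\sigma$. It is continuous by (P3). Then (\ref{Hpicone}) gives $\int_{\mathcal K\cap\Omega}h^{k+1}d\sigma\le\int_\Omega hF_k(-h)\,dx$. Exhausting $\sigma$ by the sets $\mathcal K$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
Theorem \ref{thmp} and (\ref{lower}) show that (2) implies (1). Assume (1). Letting $|x-x_0|\to\infty$ in (\ref{lower}) shows that both potentials are bounded. Given a ball $B$, take the pole so far away that $t\le u\le C't$ on $B$, for some $t>0$ and a constant $C'$ independent of $B$. Then $w=u-t/2$ is positive in $B$ and satisfies $-\Delta_pw\ge(1-\frac1{2C'})^{-q}\sigma w^q$ there. By \cite[Lemma 4.3]{JV10}, $\|\sigma\|_p\le(1-\frac1{2C'})^q<1$.
\end{proof}

\section{Optimality: the proof of Theorem \ref{thmsharp}}\label{sharp}

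\subsection{} In this section $d=n-p$ and $q=p-1$, and $G$ is the fundamental solution of $-\Delta_p$ with pole $0$. In each example, $\sigma$ agrees locally with a regular measure away from $0$. So a fundamental solution $u$ satisfying (\ref{upper}) is locally bounded off $\{0,x_0\}$, and hence is continuous and in $W^{1,p}_{\rm loc}$ there. We bound $u$ from below by a comparison argument of D\'{\i}az--Saa type \cite{DS87}.

\begin{lem}\label{comp}
Let $D=\{|x|>r^*\}$ or $D=\{0<|x|<r^*\}$, with $x_0\notin\overline D$, and let $u$ be as above. Let $w>0$ be locally Lipschitz in $\R^n\setminus\{0\}$, with $|\nabla w|/w=O(1/|x|)$. Suppose that $-\Delta_pw\le\sigma w^q$ in $D$, that $w<u$ on $\{|x|=r^*\}$, and that
$$r^d\sup_{r<|x|<2r}w^p\to0$$
along a sequence $r\to\infty$, respectively $r\to0$. Then $w\le u$ in $D$.
\end{lem}

\begin{proof}
Let $\zeta$ cut off the open end of $D$, with $|\nabla\zeta|\le C/r$ and $\nabla\zeta$ supported in $\{r<|x|<2r\}$. Put $f=\zeta^p(w^p-u^p)_+\chi_D$. Test the inequality for $w$ with $f/w^q$ and the equation for $u$ with $f/u^q$, and subtract. The terms containing $\sigma$ cancel, and (\ref{picone}) gives
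\begin{multline*}
\int_{D\cap\{w>u\}}\zeta^p\Bigl[\mathcal R\Bigl(\frac uw\nabla w,w\nabla\frac uw\Bigr)+\mathcal R\Bigl(\frac wu\nabla u,u\nabla\frac wu\Bigr)\Bigr]dx\\
\le p\int|\nabla\zeta|\,w^p\bigl(|\nabla\log w|^q+|\nabla\log u|^q\bigr)dx .
\end{multline*}
The logarithmic estimate for supersolutions \cite{HKM06} gives $\int_{r<|x|<2r}|\nabla\log u|^pdx\le Cr^d$. So the right side is $O(r^d\sup w^p)$, which tends to $0$. Thus $(w/u-1)_+$ is constant in $D$, and it vanishes near $|x|=r^*$.
\end{proof}

\subsection{Spheres} Let $x_0=0$, $1=b_0<b_1<\cdots$ and $1\le r_1<r_2<\cdots$. Let $\varsigma_j$ be the uniform probability measure on $\{|x|=r_j\}$, and put
$$w=G+\sum_{j\ge1}(b_j-b_{j-1})\min(G,G(r_j)),\qquad\sigma=w^{-q}\sum_{j\ge1}(b_j^q-b_{j-1}^q)\varsigma_j .$$
Assume that the sum is finite, or that the $r_j$ grow so fast that
$$r_{j+1}\ge4r_j,\qquad\sum_{i>j}b_iG(r_i)\le G(r_j),\qquad b_j^pr_j^{-d/q}\to0 .$$
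Then $w$ is a concave function of $G$, with slope $b_j$ on $\{r_j<|x|<r_{j+1}\}$. So $w$ is a fundamental solution for $\sigma$, and $r_j^dw(r_j)^p\to0$ in the infinite case.

Let $u$ be any fundamental solution satisfying (\ref{upper}). It is $p$-harmonic in a punctured neighborhood of $0$, so $u/G\to1$ at $0$ by \cite{KV86}. Lemma \ref{comp}, applied to $(1-\epsilon)w$ with $r^*$ small, gives $u\ge w$.

For part a), take $b_j=e^{j^2}$. The sphere $\{|x|=r_j\}$ has $\sigma$-measure at most $Cr_j^d$. Hence, at $|x|=2r_j$,
$$\W^{|x|}\sigma(x)\le C,\qquad\I^{|x|}\sigma(0)\le Cj,\qquad u(x)\ge e^{j^2}G(x).$$
This contradicts (\ref{upper}) for large $j$. Since $w$ is a fundamental solution, $\|\sigma\|_p\le1$, and Theorem \ref{thmp} forces equality. This proves a).

For the bound on $c_0$, take a single sphere, with $r_1=1$ and $b_1=\tau^{-1/q}$. Then $\sigma=(1-\tau)G(1)^{-q}\varsigma_1$. Since $\min(G,G(1))$ is a positive solution for the potential $G(1)^{-q}\varsigma_1$, we have $\|\sigma\|_p\le1-\tau$. At $|x|=1/4$ both potentials in (\ref{upper}) vanish, while $u(x)\ge\tau^{-1/q}G(1)$. Hence $c_0\ge c\tau^{-1/q}$.

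\subsection{A chain of balls} In the two remaining examples, $\sigma$ is supported in a narrow cone about the $x_n$-axis, the pole is $x_0=e_1$, and we test (\ref{upper}) at $x=Re_1$. For $y$ on the $x_1$-axis, $\sigma(B(y,t))$ vanishes if $t\le|y|/2$, and is at most $\sigma(B(0,3t))$ otherwise. Put $\alpha_\sigma(t)=\sigma(B(0,t))/t^d$. Then (\ref{upper}) implies
\begin{align}
\log\bigl(R^{d/q}u(Re_1)\bigr)&\le Cc_2\int_1^{3R}\alpha_\sigma(t)\frac{dt}t+O(1),&&R\to\infty,\label{far}\\
\log u(Re_1)&\le Cc_1\int_R^3\alpha_\sigma(t)^{1/q}\frac{dt}t+O(1),&&R\to0.\label{near}
\end{align}

Let $\rho=\tau^{q/d}$ and $r_j=\Lambda^j$ for $j\in\mathbb Z$, where $\Lambda\ge8$. Let $B_j$ be the closed ball with center $r_je_n$ and radius $\rho r_j$. Put
$$U_j=\min\bigl(1,(\rho r_j/|x-r_je_n|)^{d/q}\bigr),\qquad\sigma_j=(1-2\tau)\mu[U_j],\qquad\sigma=\sum_j\sigma_j .$$
Then $\|\sigma_j\|_p\le1-2\tau$, and the mass of $\sigma_j$ is comparable to $\tau^qr_j^d$. Choose cutoff functions $0\le\zeta_j\le1$ with disjoint supports, equal to $1$ on $B_j$, such that $|\nabla\zeta_j|\le C/(|x|\log\Lambda)$. Applying (\ref{form}) for $\sigma_j$ to $\zeta_jh$, summing, and using Hardy's inequality, we get
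$$\|\sigma\|_p\le(1-2\tau)(1+C/\log\Lambda)^p\le1-\tau$$
for $\Lambda$ large. The constants below do not depend on $\Lambda$.

Let $\mu=\mu[u]$ and $t=\min_{B_j}u$. By (P1) and (\ref{tail}), $u\ge cm(r_j)$ on the closure of $B(r_je_n,r_j/2)$. Also $\mu\ge t^q\sigma_j$. In this ball we may therefore compare $u$ with
$$cm(r_j)+(1-2\tau)^{1/q}\,t\,(U_j-2^{d/q}\tau).$$
On $B_j$ this gives $t\ge cm(r_j)+(1-C\tau)t$. So $t\ge cm(r_j)/\tau$, and hence
$$\mu(B_j)\ge cr_j^dm(r_j)^q .$$
It follows that
$$F(2r_j)\ge(1+c)F(2r_{j-1}),\qquad m(2r_j)\ge(1+c)m(2r_{j+1}).$$
For $R=2r_j$ we have $u(Re_1)\ge cm(R)\ge c(F(R)/R^d)^{1/q}$. So the left sides of (\ref{far}) and (\ref{near}) are at least $c|j|-O(1)$. The two integrals are at most $C\tau^q(|j|+1)$ and $C\tau(|j|+1)$ respectively. Therefore
$$c_1\ge c\tau^{-1},\qquad c_2\ge c\tau^{-q}.$$
This proves b) when $\gamma<\kappa$, and also for the two excluded pairs.

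\subsection{A thin cone} It remains to treat the cases $\gamma>\kappa$ and $\gamma=2\le p$. In both, $d=q\gamma+1$ and $\gamma>d/p$. Write $x=(x',x_n)$, $r=|x|$ and $t=|x'|/r$. For small $\rho$ and $0<\alpha\le\gamma$, let
$$\Omega=\{t<\rho\},\qquad w_\alpha=r^{-\alpha}\max(t,\rho)^{-\gamma},\qquad T_\alpha(t)=\alpha^2t^2+\gamma^2(1-t^2).$$
We compute $w_\alpha^{-q}(-\Delta_pw_\alpha)$ in polar coordinates, using $(\gamma+1)q=n-2$. Off the origin it consists of the density $\alpha^q(d-q\alpha)r^{-p}$ in $\Omega$, the surface density
$$\gamma\sqrt{1-\rho^2}\;T_\alpha(\rho)^{\frac{p-2}2}(\rho r)^{-q}\quad\text{on }\partial\Omega,$$
and, outside $\overline\Omega$, the density
\begin{equation}\label{bracket}
r^{-p}t^{2-p}T_\alpha^{\frac{p-2}2}\Bigl[\alpha(d-q\alpha)-\gamma+\gamma(2-p)\frac{(\gamma^2-\alpha^2)(1-t^2)}{T_\alpha}\Bigr].
\end{equation}
For $\alpha=\gamma$ the last density vanishes; indeed $w_\gamma=U:=|x'|^{-\gamma}$ outside $\Omega$. Let $\sigma'=\gamma^qr^{-p}\chi_\Omega\,dx$ and $\sigma''$ be the volume and surface parts for $\alpha=\gamma$. Define
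$$\sigma=\sigma'+\sigma''\ \text{ if }p\ge2,\qquad\sigma=(1-\rho^2)^{-1/2}(\sigma'+\sigma'')\ \text{ if }p<2 .$$
Then $\alpha_\sigma\le C\rho^{d-1}=C\rho^{q\gamma}$.

The bracket in (\ref{bracket}) is at most $\alpha d-\gamma\min(1,q)$. We may therefore fix $\alpha=\alpha(n,p)\in(0,d/p)$ so small that both $w_\alpha$ and $w_\gamma$ satisfy $-\Delta_pw\le\sigma w^q$ off the origin. By Lemma \ref{comp}, $u$ dominates a positive multiple of $w_\gamma$ on $\{|x|>2\}$, and a positive multiple of $w_\alpha$ on $\{0<|x|<1/2\}$. Since $d/q-\gamma=1/q$, (\ref{far}) and (\ref{near}) give
\begin{equation}\label{conelow}
c_1\ge c\rho^{-\gamma},\qquad c_2\ge c\rho^{-q\gamma},
\end{equation}
provided $\|\sigma\|_p\le1-\tau$. We claim that
\begin{equation}\label{gap}
1-\|\sigma\|_p\ge\begin{cases}c\rho^\kappa&\text{if }\gamma>\kappa,\\ c\rho^2\log(1/\rho)&\text{if }\gamma=2\le p.\end{cases}
\end{equation}
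Choose $\rho$ so that the right side equals $\tau$. Then $\rho^{-\gamma}$ is comparable to $\Theta$, and (\ref{conelow}) completes the proof of b).

To prove (\ref{gap}), it suffices to consider Lipschitz functions $h\ge0$ with compact support in $\R^n\setminus\{0\}$. Set
$$Q_1=\int_\Omega|\nabla h|^pdx-\int h^pd\sigma',\qquad Q_2=\int_{\R^n\setminus\Omega}|\nabla h|^pdx-\int h^pd\sigma''.$$
The function $\alpha\mapsto\alpha^q(d-q\alpha)$ has its strict maximum at $d/p$, so $\gamma^q<(d/p)^p$. Hardy's inequality along rays therefore gives
$$Q_1\ge c\int_\Omega\bigl(|\nabla h|^p+h^pr^{-p}\bigr)dx .$$
In particular $\int h^pd\sigma'\le CQ_1$. With $f=h/U$, identity (\ref{picone}) gives
$$Q_2=\int_{\R^n\setminus\Omega}\mathcal R(f\nabla U,U\nabla f)\,dx\ge0 .$$

Let $p<2$. The one-dimensional trace inequality along the meridian arcs $\rho/2<t<\rho$ gives
$$\int h^pd\sigma''\le C\int_\Omega\bigl(|\nabla h|^p+h^p(\rho r)^{-p}\bigr)dx\le C\rho^{-p}Q_1 .$$
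Hence $\|\sigma'+\sigma''\|_p\le1-c\rho^p$. This implies (\ref{gap}), since $\rho^2=o(\rho^p)$.

Let $p\ge2$, and put $g=f^{p/2}$. By (\ref{Rbd}),
$$Q_2\ge c\int_{\R^n\setminus\Omega}U^p|x'|^{2-p}|\nabla g|^2dx .$$
Since $\gamma p\ne d$, Hardy's inequality along rays lets us add $g^2/r^2$ to $|\nabla g|^2$ here. Use the coordinates $r$, $t$ and $\omega=x'/|x'|$, and sum over the two halves of the cone. For $\rho<t_1\le1/2$ we get
\begin{gather*}
Q_2\ge c\iint\Bigl(\int_\rho^{t_1}\bigl(g^2+(\partial_tg)^2\bigr)t^{1-\gamma}dt\Bigr)r^{-\gamma}dr\,d\omega,\\
\int h^pd\sigma''\le C\rho^{-\gamma}\iint g^2|_{t=\rho}\;r^{-\gamma}dr\,d\omega .
\end{gather*}
Take $t_1=2\rho$ if $\gamma>2$, and $t_1=\sqrt\rho$ if $\gamma=2$. In both cases $\int_\rho^{t_1}t^{1-\gamma}dt\cdot\int_\rho^{t_1}t^{\gamma-1}dt\le C$. So the Cauchy--Schwarz inequality gives
$$g^2|_{t=\rho}\int_\rho^{t_1}t^{1-\gamma}dt\le C\int_\rho^{t_1}\bigl(g^2+(\partial_tg)^2\bigr)t^{1-\gamma}dt .$$
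Thus $\int h^pd\sigma''$ is at most $C\rho^{-2}Q_2$ if $\gamma>2$, and at most $C\rho^{-2}Q_2/\log(1/\rho)$ if $\gamma=2$. Since $Q_1+Q_2=\int|\nabla h|^pdx-\int h^pd\sigma$, this proves (\ref{gap}), and with it Theorem \ref{thmsharp}. \qed

\end{document}
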